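\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}

\title{Saddle-focus homoclinic tangles in the restricted four body problem\\ for an interval of mass ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kepley and Mireles James proved, with computer assistance, that the planar equilateral restricted four body problem with masses $(0.5,0.3,0.2)$ has a transverse homoclinic orbit to a saddle-focus. We prove the same for a two parameter region of masses: all ratios $1\le m_1/m_2\le 7$ and all sufficiently small $m_3>0$. In this region two different saddle-foci each have infinitely many transverse homoclinic orbits, so Devaney's theorem gives chaotic motions. The proof uses no computer. It passes through Hill's limit of the problem, where a connecting orbit is found by minimizing the action in a half plane. Explicit subsolutions of the Hamilton--Jacobi equation keep the minimizer off the boundary, and transversality is deduced from minimality and analyticity.
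\end{abstract}

\section{Introduction}

Much of the complicated behavior seen in simulations of gravitational problems is organized by orbits homoclinic to libration points. Such orbits are easy to find numerically, but it is hard to prove that they exist and are transverse. Melnikov's method requires a nearby system with a known separatrix. Validated numerics has no such requirement, but a single computation covers only a very small set of parameters.

We study this question in the planar circular restricted four body problem (CRFBP). An equilibrium of a Hamiltonian system with two degrees of freedom is a \emph{saddle-focus} if its eigenvalues are $\pm\alpha\pm i\beta$ with $\alpha,\beta>0$. A connecting orbit is \emph{transverse} if the stable and unstable manifolds containing it meet transversally within the energy level. The interest of such orbits comes from the following result.

\begin{theorem}[Devaney \cite{Dev}]\label{thm:dev}
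Let $\gamma$ be a transverse homoclinic orbit to a saddle-focus of a real analytic Hamiltonian system with two degrees of freedom. For every $N$, each local section transverse to $\gamma$ contains a compact invariant hyperbolic set on which the return map is conjugate to the full shift on $N$ symbols.
\end{theorem}

Kepley and Mireles James \cite{KM} verified this hypothesis in the CRFBP for one saddle-focus, at the masses $(m_1,m_2,m_3)=(0.5,0.3,0.2)$. They proposed extending the result to all masses for which a saddle-focus exists. To our knowledge, the only masses for which the hypothesis has been established so far lie in unspecified small neighborhoods of individual values. We prove the following.

\begin{theorem}[Devaney's hypothesis for an interval of mass ratios]\label{thm:main}
There are $\varepsilon,C>0$ with the following property. Suppose that
\[
m_1+m_2+m_3=1,\qquad m_2\le m_1\le 7m_2,\qquad 0<m_3<\varepsilon .
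\]
Then the CRFBP has two saddle-foci such that, for every $k\ge1$, each of them has a collision-free transverse homoclinic orbit winding $k$ times around the third primary. These orbits stay within distance $Cm_3^{1/3}$ of that primary. In particular, Theorem \ref{thm:dev} applies at both equilibria.
\end{theorem}

After permuting the primaries, these masses fill strips along three quarters of the boundary of the mass simplex. The theorem does not settle the whole problem posed in \cite{KM}. The constant $\varepsilon$ is not explicit, and we do not recover the particular masses treated there. We return to these limitations in Section \ref{sec:conc}.

Although $m_3$ is small, the orbits are not continued from the Kepler problem or from the restricted three body problem. Both equilibria collapse onto the third primary as $m_3\to0$. After rescaling, the attraction of that primary is as strong as every other force, and we use no explicit solution of the limiting system. Two features of the argument make this possible.

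\begin{itemize}
\item \textbf{Constrained minimization.} At the energy of the saddle-foci the action is unbounded below. We confine paths to a half plane, and use polynomial inequalities to show that the constraint is not active.
\item \textbf{Transversality without the variational equation.} Minimality forces the invariant manifolds to have contact of finite odd order. The spiraling near a saddle-focus turns such contacts into transverse intersections. No mass ratio in the interval has to be discarded.
\end{itemize}

\subsection{The equations of motion and Hill's limit}

The primaries lie at the vertices $p_1,p_2,p_3$ of an equilateral triangle of side one, with center of mass at the origin. In the rotating frame the position $z=(x,y)$ of the massless particle satisfies
\begin{equation}\label{eq:ode}
\ddot x=2\dot y+\Omega_x,\qquad \ddot y=-2\dot x+\Omega_y,\qquad
\Omega(z)=\frac{|z|^2}{2}+\sum_{j=1}^3\frac{m_j}{|z-p_j|}.
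\end{equation}
This is the Euler--Lagrange system of $\frac12|\dot z|^2+2x\dot y+\Omega$. It is therefore Hamiltonian, with energy $\frac12|\dot z|^2-\Omega$.

\emph{Hill's four body problem} is obtained on replacing $\Omega$ in the differential equations by
\[
W=\frac{3-\lambda}{2}x^2+\frac\lambda2y^2+\frac\lambda r-\frac{3\lambda}{2},\qquad r=|z|.
\]
Throughout, $\frac14\le\lambda\le\frac34$. At energy zero the speed is $v=\sqrt{2W}$, and
\begin{equation}\label{eq:v}
v^2=bx^2+q^2\Big(r^2+\frac2r-3\Big)=bx^2+q^2(r-1)^2\,\frac{r+2}{r},\qquad b=3-2\lambda,\quad q=\sqrt\lambda .
\end{equation}
So $v$ vanishes exactly at $z_\pm=(0,\pm1)$. Let $\be_\pm$ be the corresponding equilibria. The Hessian of $W$ there is $\operatorname{diag}(b,3\lambda)$, and the characteristic polynomial is $\sigma^4+(1-\lambda)\sigma^2+3\lambda b$. Its discriminant as a quadratic in $\sigma^2$ is $25\lambda^2-38\lambda+1<0$. Hence $\be_\pm$ are saddle-foci.

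We briefly recall related work. Equilibria of the CRFBP were studied by Sim\'o \cite{Simo}. Homoclinic orbits to its saddle-foci are investigated by normal forms and numerics in \cite{BD}, and numerically in \cite{KM2,HM}. Other routes to chaos use Melnikov's method \cite{SCL,AGPY} or computer assisted proofs of connections between periodic orbits \cite{MM}. Hill's four body problem is due to Burgos-Garc\'ia and Gidea \cite{BG}. Transverse connections between its Lyapunov orbits are validated at the Sun--Jupiter mass ratio in \cite{MM2}.

Our tools also have a history. The variational construction of connecting orbits goes back to Bolotin \cite{Bol} and Rabinowitz \cite{Rab}. The closest precedent for our minimization is Moeckel's proof of transit orbits in the restricted three body problem \cite{Moe}, which uses the Maupertuis principle in a region with boundary. Bounding actions by subsolutions is standard in weak KAM theory \cite{FS}. The idea of passing from analytic crossings to transverse ones is due to Conley and to Churchill and Rod \cite{CR}. Buffoni and S\'er\'e \cite{BS} obtained chaos near a saddle-focus from variational information without checking transversality.

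\subsection{The proof of Theorem \ref{thm:main}}

The main work is to prove the following statement about the limiting system.

\begin{theorem}\label{thm:hill}
For every $\lambda\in[\frac14,\frac34]$, each of $\be_+$ and $\be_-$ has a collision-free transverse homoclinic orbit which winds once around the origin.
\end{theorem}

The link with the CRFBP is the following scaling, which is that of \cite{BG} with a different unit of length. Put
\[
\mu=\frac{m_2}{m_1+m_2},\qquad \lambda=\frac32\Big(1-\sqrt{1-3\mu+3\mu^2}\Big),\qquad m_3=\lambda\nu^3 .
\]
The condition $m_2\le m_1\le7m_2$ says that $\mu\in[\frac18,\frac12]$, and then $\frac14<\lambda\le\frac34$.

\begin{lemma}\label{lem:limit}
There is a rotation $O_\mu$ such that the substitution $z=p_3+\nu O_\mu w$ turns \eqref{eq:ode} into a system which extends analytically in $(\mu,\nu)$ to $\nu=0$, on compact subsets of $\{w\ne0\}$. At $\nu=0$ it is Hill's four body problem.
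\end{lemma}

\begin{proof}
Let $f(r)=r^2/2+1/r-3/2$, so that $f(1)=f'(1)=0$ and $f''(1)=3$. Up to a constant, $\Omega=\sum m_jf(|z-p_j|)$. Rotations and dilations commute with the Coriolis term, so up to a constant the new potential is
\[
(1-\lambda\nu^3)\,\frac{(1-\mu)f(|z-p_1|)+\mu f(|z-p_2|)}{\nu^2}+\frac{\lambda\nu^3|w|^2}{2}+\frac{\lambda}{|w|}.
\]
This is analytic at $\nu=0$. There the first term is $\frac12\langle BO_\mu w,O_\mu w\rangle$, with
\[
B=3(1-\mu)n_1n_1^T+3\mu\, n_2n_2^T,\qquad n_j=p_3-p_j .
\]
The $n_j$ are unit vectors at an angle $\pi/3$. So $B$ has trace $3$ and determinant $\frac{27}4\mu(1-\mu)$, and its eigenvalues are $3-\lambda$ and $\lambda$. They are distinct, so a diagonalizing rotation $O_\mu$ can be chosen analytic in $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A hyperbolic equilibrium, its energy, and compact parts of its invariant manifolds depend smoothly on parameters, and the energy level is regular at a homoclinic point. Hence, for each $\mu_0\in[\frac18,\frac12]$, the saddle-foci and transverse orbits of Theorem \ref{thm:hill} persist for $(\mu,\nu)$ near $(\mu_0,0)$. Finitely many such neighborhoods cover $[\frac18,\frac12]\times\{0\}$. This gives $\varepsilon$, $C$ and the case $k=1$.

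For the inductive step, apply Theorem \ref{thm:cross} below, in the CRFBP itself, to the orbits which wind $k$ times and once. It produces transverse homoclinic orbits arbitrarily near their concatenation, and these wind $k+1$ times.
\end{proof}

Section \ref{sec:cross} contains the transversality criterion. Section \ref{sec:method} introduces the action and its subsolutions, and Section \ref{sec:explicit} constructs the subsolutions we need. Theorem \ref{thm:hill} is proved in Section \ref{sec:results}. Two elementary inequalities are left to Appendix \ref{app}.

\section{A transversality theorem for crossing connections}\label{sec:cross}

Consider a real analytic Hamiltonian system with two degrees of freedom, and an orbit connecting a saddle-focus $\be$ to a saddle-focus $\be'$. In a small analytic section of the energy level, the branches of $W^u(\be)$ and $W^s(\be')$ through the orbit are regular analytic curves. We call the orbit \emph{crossing} if a defining function of one curve, restricted to the other, vanishes to finite odd order. This condition is symmetric in the two curves and independent of the section. Order one is transversality.

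\begin{theorem}\label{thm:cross}
Let $\be,\be',\be''$ be saddle-foci, not necessarily distinct. Suppose there are crossing orbits $\gamma_1$ from $\be$ to $\be'$ and $\gamma_2$ from $\be'$ to $\be''$. Then there is a sequence of transverse orbits from $\be$ to $\be''$ converging to the concatenation of $\gamma_1$ and $\gamma_2$.
\end{theorem}

\begin{proof}
We use the normal form theorem of Moser \cite{Mos}; see also \cite{Rus}. It gives real analytic canonical coordinates near $\be'$ in which the Hamiltonian, up to a constant, is
\[
h(I_1,I_2)=\alpha I_1+\beta I_2+O(|I|^2),\qquad I_1+iI_2=\overline QP,
\]
where $Q=Q_1+iQ_2$ and $P=P_1+iP_2$. The $I_j$ are conserved. With $h_j=\partial h/\partial I_j$, the flow is
\[
\dot Q=(h_1+ih_2)Q,\qquad \dot P=(-h_1+ih_2)P .
\]
Parameterize the curve $h=0$ as $I_1+iI_2=J(u)$, with $J$ analytic, $J(0)=0$ and $J'(0)\neq0$.

Fix a small $\rho>0$. Within the energy level, the section $|P|=\rho$ has analytic coordinates $(\varphi,u)$ with $\varphi=\arg P$, and $u=0$ is the local stable manifold. The section $|Q|=\rho$ has coordinates $(\psi,u)$ with $\psi=\arg Q$, and $u=0$ is the local unstable manifold. For small $u>0$, the passage from the first section to the second preserves $u$ and is given by
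\[
\psi=\varphi+\Theta(u),\qquad \Theta(u)=-\arg J(u)+\frac{h_2}{h_1}\big(J(u)\big)\log\frac{\rho^2}{|J(u)|}.
\]
Thus $u\Theta'(u)\to-\beta/\alpha$ as $u\downarrow0$.

Near $\gamma_1$, the manifold $W^u(\be)$ meets the first section in an analytic curve $(\varphi(s),u(s))$, where $u$ vanishes to finite odd order at $s=0$. So one half of this curve lies in $u>0$. That half is a graph $\varphi=F(u)$, and $uF'(u)=u(s)\varphi'(s)/u'(s)\to0$. In the same way, near $\gamma_2$ the trace of $W^s(\be'')$ on the second section contains a graph $\psi=G(u)$, $u>0$, with $uG'(u)\to0$.

The function $\Delta=F+\Theta-G$ therefore satisfies $u\Delta'(u)\to-\beta/\alpha\ne0$. It is unbounded and has no critical point near $0$. Hence there are $u_n\downarrow0$ with $\Delta(u_n)\in2\pi\mathbb Z$ and $\Delta'(u_n)\ne0$. These give the required transverse intersections.
\end{proof}

\section{The method of subsolutions}\label{sec:method}

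\subsection{The action in a half plane}

Let $\HH=\{y\ge0\}$. We use the Levi-Civita coordinate $\zeta=\xi+i\eta$ defined by $y+ix=\zeta^2$, so that
\[
x=2\xi\eta,\qquad y=\xi^2-\eta^2,\qquad r=\xi^2+\eta^2 .
\]
It identifies $\HH$ with the right-angled wedge $K=\{|\eta|\le\xi\}$. We have $v|dz|=2\sqrt r\,v\,|d\zeta|$. By \eqref{eq:v}, the density $2\sqrt r\,v$ is continuous on $K$, equals $\sqrt{8\lambda}$ at the vertex, and vanishes only at $z_+$.

By a \emph{path} we mean a continuous map $\gamma\colon[0,1]\to\HH$ which is Lipschitz in the coordinate $\zeta$ on every $[s,1]$ with $s>0$, and whose length $\ell(\gamma)=\int_\gamma v|dz|$ is finite. Its Maupertuis action is
\[
\cA(\gamma)=\int_\gamma v\,|dz|+2x\,dy .
\]
The integral converges because $|x|\le v$. A path is \emph{admissible} if it starts at $z_+$ and ends on $\partial\HH$. These classes of paths do not depend on $\lambda\in[\frac14,\frac34]$.

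For $S\in C^1(K)$, regarded as a function of $(x,y)$, put $X_S=(S_x,\,S_y-2x)$. We call $S$ a \emph{subsolution} if $|X_S|\le v$ on $\HH\setminus\{0\}$.

\begin{lemma}\label{lem:cal}
Suppose that $|X_S|\le\theta v$ on $\HH\setminus\{0\}$. Then every path $\gamma$ satisfies
\[
\cA(\gamma)\ge(1-\theta)\ell(\gamma)+S(\gamma(1))-S(\gamma(0)).
\]
\end{lemma}

\begin{proof}
We have $2x\,dy=dS-X_S\cdot dz\ge dS-\theta v|dz|$. In the coordinate $\zeta$ this inequality extends to the vertex by continuity. Integrate over $[s,1]$ and let $s\to0$.
\end{proof}

\subsection{The subsolution inequality in Levi-Civita coordinates}

Let $v$ be given by \eqref{eq:v}, where for the moment $b>0$ and $0<q<1$ are independent. Put
\[
D=\frac{b+4q-4}{q^2},\qquad M=\frac{8(1-q)}{q}.
\]

\begin{lemma}\label{lem:N}
Let $S=qxy+2q\Phi(\xi,\eta)$, and write $a=\Phi_\xi$ and $c=-\Phi_\eta$. Then $v^2-|X_S|^2=q^2N$, where
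\begin{equation}\label{eq:N}
N=4D\xi^2\eta^2+\frac{2-a^2-c^2}{r}-3+2(a\eta+c\xi)+\frac{M\xi\eta}{r}(a\xi+c\eta).
\end{equation}
\end{lemma}

\begin{proof}
The gradients with respect to $(x,y)$ are $\nabla\xi=(\eta,\xi)/2r$ and $\nabla\eta=(\xi,-\eta)/2r$. Hence
\[
X_S=\big(qy,\,-(2-q)x\big)+\frac qr\big(a\eta-c\xi,\ a\xi+c\eta\big).
\]
Subtracting the squared norm of the first vector from $v^2$ leaves $q^2(Dx^2+2/r-3)$. The second vector has squared norm $q^2(a^2+c^2)/r$. Since $y\eta-x\xi=-r\eta$ and $y\xi+x\eta=r\xi$, the inner product of the two vectors is
\[
-q^2(a\eta+c\xi)-2q(1-q)\frac xr(a\xi+c\eta).
\]
Collecting terms gives \eqref{eq:N}.
\end{proof}

\section{Explicit subsolutions}\label{sec:explicit}

We use two families. The first measures the cost of approaching the primary. The second limits the action that can be gained by moving around it. Write $t_+=\max(t,0)$.

\begin{lemma}\label{lem:first}
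Let $\Phi=-\eta+\frac\kappa2(1-\xi)_+^2$. Then $N\ge0$ on $K\setminus\{0\}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $D\ge1.25$, $M\ge1.2$, $0\le\kappa\le0.55$ and $\kappa(M+4)\le2.9$;
\item[(b)] $D=2$, $M=8$ and $\kappa=0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=(1-\xi)_+$, so that $a=-\kappa\delta$ and $c=1$. Using $1-3\xi^2+2\xi^3=(1-\xi)^2(1+2\xi)$, we obtain
\begin{equation}\label{eq:rN}
rN=(1-\xi)^2(1+2\xi)-\kappa^2\delta^2+\eta^2\big(4D\xi^2r+(M+2)\xi-3\big)-\kappa\delta\eta\,(2r+M\xi^2).
\end{equation}
For $\xi\ge1$ we have $\delta=0$ and $(M+2)\xi\ge3$, so this is nonnegative. The range $\xi\le1$ is treated in Appendix \ref{app}.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\eta_0>0$, $\tau(\eta)=\min(1,\eta^2/\eta_0^2)$ and $\Phi=-\int_0^\eta(1-\tau(u))\,du$. Suppose that $\eta_0^2\le\frac13$ and that, for some $0<D_0\le D$,
\begin{equation}\label{eq:eta0}
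\eta_0\sqrt{32D_0}-4D_0\eta_0^4\ge3 .
\end{equation}
Then $N\ge0$ on $K\setminus\{0\}$.
\end{lemma}

\begin{proof}
Here $a=0$ and $c=1-\tau$. By \eqref{eq:eta0} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
4D_0\eta_0^2(r-\eta_0^2)+\frac2r-3\ge0\qquad(r>0).
\end{equation}
If $|\eta|\ge\eta_0$ then $N=4D\xi^2\eta^2+2/r-3$. Since $\xi\ge|\eta|\ge\eta_0$, we have $\xi^2\eta^2\ge\eta_0^2(r-\eta_0^2)$, and \eqref{eq:amgm} applies.

If $|\eta|\le\eta_0$, we drop the nonnegative term containing $M$. Using $\eta^2=\tau\eta_0^2$ and $2-c^2=(1-\tau)(1+\tau)+2\tau$, we get
\[
N\ge(1-\tau)\Big[\frac{1+\tau}r+2\xi-3\Big]+\tau\Big[4D\eta_0^2\xi^2+\frac2r-3\Big].
\]
Since $\tau\ge3\eta^2$, the first bracket is at least $(1-\xi)^2(1+2\xi)/r\ge0$. The second is nonnegative by \eqref{eq:amgm}, because $\xi^2\ge r-\eta_0^2$.
\end{proof}

We now return to $b=3-2\lambda$ and $q=\sqrt\lambda$, for which $D=2-(1/q-2)^2$. On $[\frac14,\frac34]$ we have $D>1.28$ and $M>1.23$. So for $\theta<1$ close to $1$, Lemma \ref{lem:first}(a) with $\kappa=0$ still applies after $(b,q)$ is replaced by $(\theta^2b,\theta q)$. This replaces $v$ by $\theta v$. Therefore
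\begin{equation}\label{eq:S0}
S_0=\theta q\,(xy-2\eta)\qquad\text{satisfies}\qquad |X_{S_0}|\le\theta v .
\end{equation}
Note that $S_0(z_+)=0$, and that $S_0(x,0)=-\theta q\operatorname{sgn}(x)\sqrt{2|x|}$ is strictly decreasing in $x$.

At the two ends of the parameter interval we make the following choices.
\begin{equation}\label{eq:table}
\begin{array}{c|cc|ccc|c}
\lambda&D&M&\kappa&\eta_0&D_0&\text{left side of \eqref{eq:eta0}}\\\hline
1/4&2&8&0.9&0.41&2&3.05\ldots\\
3/4&1.285\ldots&1.237\ldots&0.55&0.54&1.28&3.02\ldots
\end{array}
\end{equation}
By Lemmas \ref{lem:first} and \ref{lem:second}, at these two values of $\lambda$ the functions
\[
S_1=q\big(xy-2\eta+\kappa(1-\xi)_+^2\big),\qquad S_2=q\big(xy-2\eta+T(\eta)\big),\qquad T(\eta)=2\int_0^\eta\tau(u)\,du,
\]
are subsolutions. Both vanish on the ray
\[
Y=\{x=0,\ y\ge1\}=\{\eta=0,\ \xi\ge1\}.
\]

\section{Results}\label{sec:results}

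\subsection{Existence of minimizers}

A \emph{minimizer} is an admissible path of least action.

\begin{prop}\label{prop:exist}
Minimizers exist, and their endpoints form a compact subset of $\partial\HH$. A minimizer parameterized proportionally to $\ell$ is injective and avoids the origin.
\end{prop}

\begin{proof}
Let $\gamma$ be admissible and let $R$ be the maximum of $r$ on $\gamma$. Since $v\ge q|r-1|$, we have $\ell(\gamma)\ge q(R-1)^2/2$. By \eqref{eq:S0} and Lemma \ref{lem:cal}, $\cA(\gamma)\ge(1-\theta)\ell(\gamma)-\sqrt{2R}$. So $\cA$ is bounded below, and $\ell$ and $R$ are bounded along any minimizing sequence.

The length $\ell$ defines a distance on $\HH$ which induces the usual topology. Parameterize a minimizing sequence proportionally to $\ell$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a curve $\gamma$. Let $s_0$ be the last parameter with $\gamma(s_0)=z_+$. On each $[s,1]$ with $s>s_0$, the subsequence is eventually uniformly Lipschitz in $\zeta$. The integrand $v|dz|+2x\,dy-dS_0$ is continuous in $\zeta$, convex in the velocity, and at least $(1-\theta)v|dz|\geq 0$. Its integral over $[s,1]$ is therefore lower semicontinuous. Letting $s\downarrow s_0$ shows that $\gamma|_{[s_0,1]}$ is a minimizer. Applied to a sequence of minimizers, the same argument shows that the set of endpoints is compact.

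By \eqref{eq:S0}, every nonconstant closed path has positive action. So a minimizer contains no loop and is injective.

Suppose that a minimizer reaches $\zeta=0$. Near that point $v|dz|=(\sqrt{8\lambda}+o(1))|d\zeta|$ and $2x\,dy=o(1)|d\zeta|$. If the minimizer continues past $0$, it contains an arc in $|\zeta|\le\rho$ which passes through $0$ and has both ends on $|\zeta|=\rho$. This arc has Euclidean length at least $2\rho$. The chord joining its ends lies in $K$ and has length at most $\sqrt2\rho$. If the minimizer ends at $0$, its final arc in $|\zeta|\le\rho$ has length at least $\rho$. The perpendicular from the start of that arc to the nearer side of $K$ has length at most $\rho/\sqrt2$. In both cases the replacement lowers the action for small $\rho$, a contradiction.
\end{proof}

\subsection{Bounding the action of returning paths}

Call an admissible path \emph{returning} if it meets $\partial\HH$ and afterwards meets $Y$.

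\begin{prop}\label{prop:return}
No minimizer is returning.
\end{prop}

\begin{proof}
On the quarter circle $(\sin\phi,\cos\phi)$, $0\le\phi\le\pi/2$, we have $v=\sqrt b\sin\phi$. Its action is
\[
\sqrt b-\frac\pi2\ \le\ g(\lambda):=\frac b3+\frac34-\frac\pi2 .
\]
So it suffices to show that $\cA(\gamma)>g(\lambda)$ for every returning path $\gamma$. For fixed $\gamma$ the action is concave in $\lambda$, because $v^2$ is affine in $\lambda$. The function $g$ is affine. Hence we need only consider $\lambda=\frac14$ and $\lambda=\frac34$.

Cut $\gamma$ into a path from $z_+\in Y$ to a point $(p,0)$, a path from $(p,0)$ to $Y$, and a path from $Y$ to $\partial\HH$. Reflecting a path in the $y$-axis and reversing its direction preserves the action. Applying this to the second piece turns the first two pieces into paths from $Y$ to $(-|p|,0)$ and to $(|p|,0)$, in some order. At these points $\xi=s$ and $\eta=\mp s$, where $s=\sqrt{|p|/2}$.

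Put $k(s)=\kappa(1-s)_+^2$, and apply Lemma \ref{lem:cal} with $\theta=1$.
\begin{itemize}
\item By $S_1$, the path to $(-|p|,0)$ has action at least $q(2s+k(s))$.
\item By $S_1$ and $S_2$, the path to $(|p|,0)$ has action at least $q(-2s+\max\{k(s),T(s)\})$.
\item By $S_2$, the third piece has action at least $\min_{\partial\HH}S_2=-\frac43q\eta_0$.
\end{itemize}
Adding these bounds gives
\[
\cA(\gamma)\ge q\Big(k(s)+\max\{k(s),T(s)\}-\frac43\eta_0\Big).
\]

For the two rows of \eqref{eq:table}, the pair $(k(\frac37),T(\frac37))$ equals $(0.293\ldots,0.310\ldots)$ and $(0.1795\ldots,0.1799\ldots)$. So $T(\frac37)\ge k(\frac37)$ in both cases. For $s\ge\frac37$ we have $(k+T)'\ge-\frac87\kappa+2\tau(\frac37)>0$. For $s\le\frac37$ we have $k(s)\ge k(\frac37)$. Hence $k+\max\{k,T\}\ge2k(\frac37)$ for all $s\ge0$, and
\[
\cA(\gamma)\ge q\Big(\frac{32}{49}\kappa-\frac43\eta_0\Big).
\]
At $\lambda=\frac14$ the right side exceeds $0.020$, while $g=\frac{19}{12}-\frac\pi2<0.013$. At $\lambda=\frac34$ it exceeds $-0.313$, while $g=\frac54-\frac\pi2<-0.320$.
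\end{proof}

\subsection{Minimizers are orbits}

\begin{prop}\label{prop:orbit}
Every minimizer is the projection of a solution $z(t)$, $t\le0$, in $W^u(\be_+)$. This solution satisfies $y(t)>0$ for $t<0$, together with $y(0)=\dot x(0)=0$ and $\dot y(0)<0$.
\end{prop}

\begin{proof}
Parameterize the minimizer, without its initial point, so that $|\dot z|=v$ and it ends at $t=0$. Every curve satisfies $v|\dot z|\le\frac12|\dot z|^2+W$, and equality holds for this one. So on compact time intervals it minimizes the integral of
\[
L=\tfrac12|\dot z|^2+2x\dot y+W
\]
subject to $y\ge0$, with the final point free on $\partial\HH$.

Variations of $x$ are unconstrained. They give $\ddot x=2\dot y+W_x$, so $\dot x$ is continuous, and they give $\dot x(0)=0$. Nonnegative variations of $y$ give
\begin{equation}\label{eq:obstacle}
\ddot y\le-2\dot x+W_y
\end{equation}
in the sense of distributions, with equality where $y>0$. Thus $y$ is locally the sum of a concave function and a smooth one.

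Call $t<0$ a \emph{contact} if $y(t)=0$. At a contact $y$ has a minimum, so $0\ge\dot y(t^-)\ge\dot y(t^+)\ge0$. It follows that $z$ is $C^1$, and that $\dot y=0$ and $|\dot x|=v>0$ at every contact. Moreover $W_y=0$ on $\partial\HH$. If $\dot x>0$ at a contact, then \eqref{eq:obstacle} would force $y<0$ nearby. So $\dot x=-v$ at every contact.

Suppose there is a contact. Since $\dot x(0)=0$, contacts do not accumulate at $0$, and there is a last one, $t_0$. Let $\Gamma=z([t_0,0])$, $p=x(t_0)$ and $p'=x(0)$. Stopping at $t_0$ gives an admissible path, so $\cA(\Gamma)\le0$. By Lemma \ref{lem:cal} and \eqref{eq:S0}, this implies $S_0(p',0)<S_0(p,0)$. Hence $p<p'$.

The simple arc $\Gamma$ and the segment $I=(p,p')\times\{0\}$ bound a Jordan domain $V\subset\{y>0\}$. The points just above $I$ belong to $V$. Since $\Gamma$ leaves $(p,0)$ toward the left, a small quarter disk $\{x>p,\ y\ge0\}$ centered at $(p,0)$ misses $\Gamma$, and so lies in $V\cup I$. As $\dot x(t_0)<0$, the minimizer is in this quarter disk just before $t_0$.

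The set $V\cup I$ is open and closed in $\HH\setminus\Gamma$. By injectivity, the part of the minimizer before $t_0$ does not meet $\Gamma$. So all of that part lies in $V\cup I$, and in particular $z_+\in V$. The ray $Y$ joins $z_+$ to infinity in $\{y>0\}$, so it must meet $\Gamma$. The minimizer is then returning, contrary to Proposition \ref{prop:return}.

There is therefore no contact, and $z$ is a solution of energy zero. Going backward, $z\to z_+$ and $|\dot z|=v\to0$. So the solution is defined for all $t\le0$ and lies in $W^u(\be_+)$. Finally, $\dot x(0)=0$ gives $\dot y(0)=-v<0$.
\end{proof}

\subsection{Existence of a transverse homoclinic orbit}

Hill's problem is reversible: if $(x(t),y(t))$ is a solution, so is $(x(-t),-y(-t))$. This symmetry exchanges $W^u(\be_+)$ and $W^s(\be_-)$. It fixes the final state of the solution in Proposition \ref{prop:orbit}. That solution therefore extends to a collision-free orbit from $\be_+$ to $\be_-$.

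\begin{prop}\label{prop:crossing}
Choose a minimizer whose endpoint $(x_*,0)$ has $x_*$ as large as possible. The resulting orbit from $\be_+$ to $\be_-$ is crossing.
\end{prop}

\begin{proof}
The choice is possible by Proposition \ref{prop:exist}. Near the final state, the section $\{y=0,\ \dot y<0\}$ of the zero energy level has analytic coordinates $(x,\dot x)$. Embed the solution in an analytic family $z(t,s)$, for $s$ near $0$, by taking initial conditions on an arc of the local unstable manifold transverse to the flow. These solutions reach the section at times $t(s)$, along a regular analytic curve
\[
C^u=\{(X(s),U(s))\},\qquad X(0)=x_*,\quad U(0)=0 .
\]
By reversibility, the corresponding trace of $W^s(\be_-)$ is $C^s=\{(X(s),-U(s))\}$.

For small $s$ the solution $z(\cdot,s)$ has $y>0$ before $t(s)$, so it defines an admissible path. Its action is $A(s)=\int_{-\infty}^{t(s)}L\,dt$, and $A(s)\ge A(0)$. The energy is zero, the convergence at $-\infty$ is exponential, and $\partial L/\partial\dot x=\dot x$. So the first variation formula gives
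\[
A'(s)=U(s)X'(s).
\]

Suppose that $A$ were constant. Then all these paths would be minimizers, and $U\equiv0$ by Proposition \ref{prop:orbit}. Regularity of $C^u$ would give $X'(0)\ne0$, contradicting the maximality of $x_*$.

So $A$ is a nonconstant analytic function with a minimum at $0$, and $A'$ vanishes there to finite odd order. Let $j$ and $n$ be the orders of vanishing of $X-x_*$ and $U$. Then $j+n-1$ is odd, and $\min(j,n)=1$ by regularity. Hence $j$ and $n$ are both odd.

If $j=1$, the two curves are graphs $\dot x=\pm\phi(x)$, and their difference $2\phi$ vanishes to order $n$. If $n=1$, they are graphs $x=\chi(\pm\dot x)$, and $\chi(u)-\chi(-u)$ vanishes to order $j$. In either case the order of contact is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hill}]
The symmetry $z\mapsto-z$ takes the orbit of Proposition \ref{prop:crossing} to a crossing orbit from $\be_-$ to $\be_+$. Along each of the two orbits the polar angle changes by the same amount, $\pi$ or $-\pi$. Their concatenation therefore avoids the origin and winds once around it. Apply Theorem \ref{thm:cross} with $(\be,\be',\be'')=(\be_+,\be_-,\be_+)$, and again with $(\be_-,\be_+,\be_-)$.
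\end{proof}

\section{Conclusions}\label{sec:conc}

We have verified Devaney's hypothesis at both saddle-foci of Hill's four body problem for every $\mu\in[\frac18,\frac12]$, and hence in the CRFBP for the same ratios and small $m_3$. The natural final statement is that every saddle-focus of the CRFBP has a transverse homoclinic orbit, whatever the masses. We have not proved this, and the present method meets two obstacles.

The first concerns smaller $\mu$. The equilibria $\be_\pm$ remain saddle-foci for $\lambda>(19-4\sqrt{21})/25$, that is, for $\mu>0.0119\ldots$. Our bound $\frac18$ reflects the simple subsolutions and the test path we chose, and could probably be lowered. Near the threshold, however, one expects the invariant manifolds to stay close to the equilibrium and to split by an exponentially small amount. That regime calls for a different argument.

The second concerns larger $m_3$. When $m_1\ne m_2$ the reflection symmetry is lost and the two saddle-foci need not have the same energy, so we can only continue the homoclinic orbits by transversality. When $m_1=m_2$ the symmetry survives for every $m_3$. Suitable subsolutions for the full potential might then extend the argument along this line, toward the equal mass case explored numerically in \cite{KM2}.

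\appendix

\section{Two polynomial inequalities}\label{app}

We complete the proof of Lemma \ref{lem:first}. Let $\xi\le1$ and $\delta=1-\xi$. Replacing $\eta$ by $|\eta|$ does not increase \eqref{eq:rN}, so assume $0\le\eta\le\xi$.

\subsection*{Case (a)}

Since $r\le2\xi^2$,
\[
\kappa\delta\eta(2r+M\xi^2)\le2.9\,\xi^2\delta\eta\le1.45\,\xi^2(\delta^2+\eta^2).
\]
Expanding $(\xi^2-\frac14)^2\ge0$ and $(\xi\eta^2-\frac14\delta)^2\ge0$, and using $\xi+\delta=1$, gives
\[
4D\xi^2r\eta^2\ge5\xi^4\eta^2+5\xi^2\eta^4\ge\Big(\frac52\xi-\frac5{16}\Big)\eta^2-\frac5{16}\delta^2 .
\]
With $\kappa^2\le0.3025$ and $M+2\ge3.2$, it follows that
\[
rN\ge\delta^2\big(0.38+2\xi-1.45\xi^2\big)+\eta^2\big(-3.32+5.7\xi-1.45\xi^2\big).
\]
The right side is affine in $\eta^2$ and nonnegative at $\eta=0$, so it suffices to take $\eta=\xi$. After homogenizing with $\xi+\delta=1$ and multiplying by $100$, it becomes
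\begin{multline*}
93\xi^4-94\xi^3\delta-239\xi^2\delta^2+276\xi\delta^3+38\delta^4\\
=2\xi(3\xi-4\delta)^2(5\xi+8\delta)+\big(3\xi^4-15\xi^2\delta^2+38\delta^4\big)+2\xi^3\delta+20\xi\delta^3 .
\end{multline*}
Every summand is nonnegative, the second because $15^2<4\cdot3\cdot38$.

\subsection*{Case (b)}

Here \eqref{eq:rN} reads
\[
rN=\big[2\xi\delta^2-9\xi^2\delta\eta+(8\xi^4+10\xi-3)\eta^2\big]+\big[0.19\,\delta^2-1.8\,\delta\eta^3+8\xi^2\eta^4\big].
\]
The second bracket is nonnegative, since $\xi^2\eta^4\ge\eta^6$ and $1.8^2<4\cdot0.19\cdot8$. It remains to treat the first.

Let $0.35\le\xi\le1$. The first bracket is a quadratic form in $(\delta,\eta)$, and it is nonnegative provided that
\[
64\xi^4-81\xi^3+80\xi-24\ge0 .
\]
Since $81^2<4\cdot64\cdot26$, we have $81\xi^3\le64\xi^4+26\xi^2$. So the left side is at least $80\xi-24-26\xi^2$. This concave function is positive at $0.35$ and at $1$.

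Let $\xi\le0.35$. Using $\eta\le\xi$, the first bracket is at least
\[
\xi\big[\delta(2\delta-9\xi^2)-\xi(3-10\xi)_+\big].
\]
For $0.3\le\xi\le0.35$ the last term vanishes, and $2\delta\ge1.3>9\xi^2$. For $\xi\le0.3$ we have $\delta(2\delta-9\xi^2)\ge0.413$, while $\xi(3-10\xi)\le0.225$. This completes the proof. \qed

\end{document}
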